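\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sr}{S_{\mathrm{red}}}
\newcommand{\Sb}{S_{\mathrm{blue}}}

\title{Two monochromatic tight cycles without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustamante, H\`an and Stein proved that every red--blue colouring of the complete $3$-uniform hypergraph on $n$ vertices contains a red and a blue tight cycle, of prescribed parities, that are disjoint and cover all but $o(n)$ vertices. We give a short, self-contained proof that uses no regularity lemma.
\end{abstract}

\section{Introduction}

Colour every $3$-element subset, or \emph{edge}, of an $n$-set $V$ red or blue. A \emph{red tight cycle} is a cyclic sequence of distinct vertices in which every three consecutive vertices form a red edge. Its \emph{length} is its number of vertices. Every notion defined for red is defined in the same way for blue. From Section~2 on, ``cycle'' means ``monochromatic tight cycle''.

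\begin{theorem}[Bustamante, H\`an and Stein \cite{BHS}]\label{main}
For every $\eta>0$ there is $n_0$ such that the following holds for $n\ge n_0$. Given any colouring as above and a prescribed parity for each colour, there are a red and a blue tight cycle that are vertex-disjoint and cover all but at most $\eta n$ vertices. Each of them is empty or has length of the prescribed parity.
\end{theorem}

A degenerate cycle must be allowed, here as in \cite{BHS}, since all edges may have the same colour. If a single vertex counts as a cycle of length one, then a vertex set aside in advance can replace an empty cycle that should be odd. Our non-empty cycles have length at least six. Choosing even lengths and keeping every second edge gives the corollary of \cite{BHS} for loose cycles.

\paragraph{Previous work.}
Theorem~\ref{main} is an approximate analogue of Lehel's conjecture for graphs, proved for large $n$ in \cite{LRS,Allen} and for all $n$ in \cite{BT}. The proof in \cite{BHS} follows the connected matching method of \L uczak \cite{Luczak}. It uses the Frankl--R\"odl hypergraph regularity lemma, an embedding lemma and structural results from \cite{Haxell}, a minimum degree theorem for perfect matchings, and a series of exchange arguments in an almost complete hypergraph.

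Lo and Pfenninger \cite{LP} proved the almost-partition result for $4$-uniform hypergraphs, and Pfenninger \cite{Pf} proved it for every uniformity. Both proofs use hypergraph regularity. Pfenninger combines it with a structural lemma on tight components and an iteration on fractional matchings. Garbe, Lang, Lo, Mycroft and Sanhueza-Matamala \cite{GLLMS} have announced that, for large $n$, a red and a blue $3$-uniform tight cycle can partition all but at most two vertices. We know this work only from the accounts in \cite{LP,Pf}, the first of which indicates that it also uses hypergraph regularity. Stein \cite{Stein} gave a short proof that $V$ can be partitioned into a red and a blue tight \emph{path}, but that argument does not produce cycles.

\paragraph{What is new.}
Our contribution is an elementary proof of Theorem~\ref{main}, parities included. It uses no regularity lemma, no absorption and no matching theorem. Its only tool is Erd\H os's theorem on complete partite subhypergraphs, whose short proof we include. A greedy tiling (Section~3) replaces the exchange arguments, and one extremal choice (Section~4) replaces regularity and embedding. The proof gives an explicit $n_0$ that is exponential in a power of $1/\eta$.

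Two ideas are borrowed. Classifying vertices by a colour in which their link is connected comes from Haxell et al.\ \cite{Haxell} and is also used in \cite{BHS}. Working with many small complete blow-ups instead of a regular partition is the approach of Lang \cite{Lang} and of Lang and Sanhueza-Matamala \cite{LS}. We use no result from these papers.

\paragraph{The idea.}
The \emph{link} $L_x$ of a vertex $x$ is the complete graph on $V\setminus\{x\}$ in which $ab$ has the colour of $xab$. A graph or its complement is connected, so we can partition $V$ into sets $X$ and $Y$ whose links are connected in red and in blue, respectively. Any two disjoint red edges $xab$ and $x'a'b'$ with $x,x'\in X$ are then joined by a chain of red edges: go from the pair $xa$ to the pair $xx'$ through $L_x$, and on to $x'a'$ through $L_{x'}$. The same holds for blue edges meeting $Y$.

Suppose $|X|\ge|Y|$. Remove disjoint red edges from $X$ until either $Y$ makes up at least a third of what is left, or the rest of $X$ is entirely blue. Split what is left into three equal parts $P,Q,R$ with $P\subseteq X$, taking $Q\subseteq Y$ in the first case and $Q\subseteq X$ otherwise. Either way, all blue edges meeting both $P$ and $Q$ are joined by blue chains. So \emph{any} perfect matching across $P,Q,R$ completes a matching whose red edges are all joined and whose blue edges are all joined. We run this argument with complete tripartite blocks in place of edges, and then thread one cycle through almost all blocks of each colour.

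\section{Preliminaries}

Put $N(k,m,d)=m(4/d)^{(m+2)^{k-1}}$.

\begin{lemma}[Erd\H os \cite{Erdos}]\label{box}
Let $k,m\ge1$ and $0<d\le1$, and let $V_1,\dots,V_k$ be finite sets of size at least $N(k,m,d)$. Every $F\subseteq V_1\times\dots\times V_k$ of density at least $d$ contains a product $W_1\times\dots\times W_k$ of sets of size $m$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear, so let $k>1$. At least a $d/2$ fraction of the tuples in $V_1\times\dots\times V_{k-1}$ have at least $d|V_k|/2$ extensions in $F$. Since $d|V_k|/4\ge m$, a random $m$-set $W_k\subseteq V_k$ consists of extensions of any one such tuple with probability at least $(d/4)^m$. So for some $W_k$, the tuples extended by every member of $W_k$ have density at least $d'=(d/2)(d/4)^m$. As $4/d'\le(4/d)^{m+2}$, induction applies to these tuples.
\end{proof}

If no tuple in $F$ has a repeated entry, then the sets $W_i$ are automatically disjoint.

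We now fix the constants. Assume $\eta\le1$, and put
\[
\delta=\eta/10,\qquad \eps=\delta^8,\qquad
s=\big\lceil N(10,30,2^{-121}\delta\eps^2)\big\rceil,\qquad
n_0=N(3,s,\delta^6)/\delta .
\]
Let $n\ge n_0$. Apart from the applications of Lemma~\ref{box}, we need only the crude bounds $s\ge1000/(\delta\eps)^2$ and $\delta n\ge3s$.

Call an ordered triple $(x,a,y)$ with $a,y\ne x$ \emph{red-linked} if, for at least $\eps n^2$ pairs $(u,v)\in(V\setminus\{x\})^2$, the link $L_x$ has a red path from $a$ to $y$ inside $\{a,y,u,v\}$. In particular, every ordering of a red edge is red-linked.

\begin{lemma}\label{link}
For every vertex $x$ there is a colour in which $(x,a,y)$ is linked for all but at most $3\eps n^2$ pairs $(a,y)\in V^2$.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be the sets of pairs $(a,y)\in(V\setminus\{x\})^2$ for which $(x,a,y)$ is not red-linked and not blue-linked, respectively. For each choice of $(a,y)\in F$ and $(u,v)\in G$, the restriction of $L_x$ to $\{a,y,u,v\}$ is connected in red or in blue. The first happens for at most $\eps n^2|F|$ choices, and the second for at most $\eps n^2|G|$. Thus $|F||G|\le\eps n^2(|F|+|G|)$, so the smaller of $F$ and $G$ has size at most $2\eps n^2$. Finally, at most $2n\le\eps n^2$ pairs contain $x$.
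\end{proof}

\section{A greedy tiling}

A \emph{red block} is a triple $(A,B,C)$ of disjoint $s$-sets such that $abc$ is red for all $(a,b,c)\in A\times B\times C$. A pair $(x,a)$ is \emph{red-good for} a set $S$ if $(x,a,y)$ is red-linked for all but at most $\delta^2n$ vertices $y\in S$. A red block $(A,B,C)$ is \emph{anchored in} $S$ if $A\subseteq S$ and every pair in $A\times B$ is red-good for $S$.

\begin{proposition}\label{tiling}
There are sets $\Sr,\Sb\subseteq V$ and vertex-disjoint blocks, each anchored in the set of its colour, that cover all but at most $3\delta n+2$ vertices.
\end{proposition}

\begin{proof}
Give each vertex a colour as in Lemma~\ref{link}, and let $X$ and $Y$ be the sets of red and blue vertices. By symmetry assume $|X|\ge|Y|$, and put $\Sr=X$. At most $3\delta^8n^3$ triples in $X\times V\times V$ are not red-linked, so
\begin{equation}\label{redgood}
\text{at most $3\delta^6n^2$ pairs in $X\times V$ are not red-good for $X$.}
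\end{equation}

Take a maximal family of disjoint red blocks inside $X$, all anchored in $X$, subject to the uncovered part $X'$ of $X$ having size at least $|Y|$. Put $q=\lfloor|X'\cup Y|/3\rfloor$. If $q<\delta n$ we are done, so assume $q\ge\delta n$. We claim that there are disjoint $q$-sets $P\subseteq X'$ and $Q\subseteq X'\cup Y$ such that
\begin{equation}\label{bluelinked}
\text{at most $5\delta^6n^3$ triples in $Q\times P\times Q$ are not blue-linked.}
\end{equation}

If $|Y|\ge q$, then any $q$-sets $P\subseteq X'$ and $Q\subseteq Y$ will do, by the definition of $Y$.

If $|Y|<q$, then $|X'|>2q\ge|Y|+3s$. By maximality, $X'$ contains no red block anchored in $X$. So by Lemma~\ref{box}, fewer than $\delta^6n^3$ triples $(x,a,b)\in(X')^3$ are red edges with $(x,a)$ red-good for $X$. By \eqref{redgood}, at most $3\delta^6n^3$ triples in $(X')^3$ begin with a pair that is not red-good for $X$. At most $3n^2\le\delta^6n^3$ have a repeated entry. All the others are blue edges, and hence blue-linked. So any disjoint $q$-sets $P,Q\subseteq X'$ will do. This proves the claim.

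Put $\Sb=Q$, and let $R$ consist of $q$ further vertices of $X'\cup Y$. By \eqref{bluelinked}, at most $5\delta^4n^2$ pairs in $Q\times P$ are not blue-good for $Q$. Call $(x,y)\in P\times Q$ \emph{usable} if $(x,y)$ is red-good for $X$ and $(y,x)$ is blue-good for $Q$. The number of unusable pairs is at most $(3\delta^6+5\delta^4)n^2\le(\delta n)^2/2$.

We now greedily remove blocks with one class in each of $P,Q,R$. Suppose the remaining parts $P',Q',R'$, which have equal sizes, have size at least $\delta n$. At least half of the pairs in $P'\times Q'$ are usable. So, for one of the colours, at least a quarter of the triples in $P'\times Q'\times R'$ have that colour and begin with a usable pair. By Lemma~\ref{box}, these triples contain a product $W_1\times W_2\times W_3$ of $s$-sets. Then either $(W_1,W_2,W_3)$ is a red block anchored in $X$, or $(W_2,W_1,W_3)$ is a blue block anchored in $Q$. We can therefore continue until at most $3\delta n+2$ vertices are uncovered.
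\end{proof}

\section{Threading the blocks}

Fix the blocks given by Proposition~\ref{tiling}; from now on, ``block'' means one of these. There are at most $n/(3s)$ of them.

A cycle \emph{visits} the block $(A,B,C)$ if, in one of its two directions, it has four consecutive vertices lying in $A,B,C,A$, in this order. Such a cycle has the colour of the block. Cutting it between the middle two of these vertices, we can write it as a sequence whose first two terms lie in $C,A$ and whose last two terms lie in $A,B$. This allows two operations.
\begin{itemize}
\item \emph{Merging.} If two disjoint cycles visit the block, concatenate their sequences.
\item \emph{Extending.} If $c\in C$, $a\in A$ and $b\in B$ are not on the cycle, append $c\,a\,b$ to its sequence.
\end{itemize}
In both cases every new cyclically consecutive triple has one vertex in each of $A,B,C$, so the result is a cycle. It still visits this block. It also visits every other block visited before, because the blocks are disjoint and we cut only inside this one.

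\begin{lemma}\label{walk}
Let $e_1,\dots,e_k$ be edges with $|e_i\cap e_{i+1}|\ge2$ for all $i<k$ and $e_1\cap e_k=\emptyset$. There is a cyclic sequence of $3k+6$ vertices, with repetitions allowed, in which every three consecutive terms form some $e_i$, and in which each of $e_1$ and $e_k$ appears as a segment of the form $uvwuvw$.
\end{lemma}

\begin{proof}
Start with the three vertices of $e_1$ in cyclic order. Suppose every pair in $e_i$ occurs as two consecutive terms. Write $e_{i+1}=\{u,v,w\}$ so that $uv$ is a segment, and replace that segment by $uvwuv$. All old three-term segments survive, the new ones form $e_{i+1}$, and every pair in $e_{i+1}$ now occurs as two consecutive terms. After $k-1$ steps, $e_1$ and $e_k$ occur as disjoint three-term segments. Write each of these two segments twice in succession.
\end{proof}

\begin{proposition}\label{thread}
There are a red and a blue cycle, disjoint and possibly empty, of total length at most $13n/s$, each of which visits all but at most $\delta n/s$ blocks of its colour.
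\end{proposition}

\begin{proof}
Consider families of vertex-disjoint cycles in which every block is visited by some cycle. The \emph{cost} of a family is its total length plus $31$ times its number of cycles. Taking a cycle of length six in each block gives cost at most $37n/(3s)\le13n/s$. Choose a family of minimum cost and let $U$ be its vertex set, so $|U|\le13n/s$. For each block $K$, fix a cycle $D_K$ of the family that visits $K$.

We show that the required red cycle is either empty or can be taken from this family; the argument for blue is identical. Suppose not. Then the number $p$ of red blocks exceeds $\delta n/s$, and every cycle of the family fails to visit more than $\delta n/s$ red blocks. We will merge two cycles and reduce the cost.

Choose red blocks $K=(A,B,C)$ and $K'=(A',B',C')$ independently and uniformly at random. Then choose uniformly
\[
(x,a,b,x',a',b',u,v,u',v')\in A\times B\times C\times A'\times B'\times C'\times V^4 .
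\]
Each of these ten vertices is uniformly distributed on a set of size at least $ps>\delta n$. Consider the following events.
\begin{enumerate}
\item[(i)] $D_K$ does not visit $K'$.
\item[(ii)] $L_x$ has a red path from $a$ to $x'$ inside $\{a,x',u,v\}$, and $L_{x'}$ has a red path from $x$ to $a'$ inside $\{a',x,u',v'\}$.
\item[(iii)] The ten vertices are distinct and lie outside $U$.
\end{enumerate}

Event (i) has probability at least $\delta n/(ps)\ge3\delta$. The pair $(x,a)$ is red-good for $\Sr$, while $x'$ lies in $\Sr$ and is independent of $(x,a)$. So $(x,a,x')$ fails to be red-linked with probability at most $\delta^2n/(\delta n)=\delta$. The same holds for $(x',a',x)$. Hence, with probability at least $\delta$, event (i) holds and both triples are red-linked. Given any such outcome, the choice of $u,v,u',v'$ yields (ii) with probability at least $\eps^2$.

Any two of the ten vertices are either independent or always distinct. So (iii) fails with probability at most
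\[
\frac{45}{\delta n}+\frac{10|U|}{\delta n}\le\frac{175}{\delta s}\le\frac{\delta\eps^2}{2}.
\]
Thus (i)--(iii) hold together with probability at least $\delta\eps^2/2$. Fix $K$ and $K'$ for which the conditional probability is at least this large. By (i), $D_K\ne D_{K'}$.

Ten labelled vertices span $120$ edges, which can be coloured in $2^{120}$ ways. So the tuples that satisfy (ii) and (iii) and have the most common colour pattern among such tuples have density at least $2^{-121}\delta\eps^2$. By Lemma~\ref{box} and the choice of $s$, they contain a product of ten sets of size $30$. By (iii), these sets are pairwise disjoint and avoid $U$.

Take one tuple from this product. By (ii), it carries a sequence of at most eight red edges in which consecutive edges share at least two vertices: first $xab$, then $x$ together with each edge of the first path, then $x'$ together with each edge of the second path, and finally $x'a'b'$. Lemma~\ref{walk} turns this into a cyclic sequence of at most $30$ terms. Replace the occurrences of each vertex by distinct members of its $30$-set. All tuples in the product have the same colour pattern, so we obtain a red cycle $D$. It has length at most $30$, avoids $U$, and visits both $K$ and $K'$.

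Merge $D$ with $D_K$ at $K$, and merge the result with $D_{K'}$ at $K'$. The new family still visits every block. It has one cycle fewer and at most $30$ more vertices, so its cost is smaller. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the two cycles from Proposition~\ref{thread}. In each block that one of them visits, extend that cycle by triples of unused vertices for as long as possible. If the two original cycles contain $j$ vertices of the block, then at least $s-j$ triples are added, and these cover all but at most $3j$ vertices of the block. Counting also the vertices outside the blocks and those in unvisited blocks, the added triples alone cover all but at most
\[
3\cdot\frac{13n}{s}+(3\delta n+2)+2\cdot\frac{\delta n}{s}\cdot3s
=9\delta n+\frac{39n}{s}+2
\]
vertices.

If a cycle received no triple, replace it by the empty cycle. Otherwise, undo its last extension if necessary; this changes its length by three, so we can obtain the prescribed parity. At most $9\delta n+39n/s+8\le10\delta n=\eta n$ vertices remain uncovered.
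\end{proof}

\end{document}
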